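\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Poisson type bounds and Gaussian bounds]{Self-improvement of Poisson type bounds and the exact loss of derivatives for the Schr\"odinger equation in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semigroup on a space of homogeneous type with a dimension $n$, whose kernel has a Poisson type upper bound of order $m>1$ with decay exponent $n+a$. We prove that if $a>m$, then the kernel has a Gaussian upper bound of order $m$, and that if $a>m/2$, then the Gaussian bound is equivalent to locality. No positivity, self-adjointness or analyticity is assumed. Both statements follow from a theorem on off-diagonal estimates, valid without doubling, in which both thresholds are optimal. We also transplant Euclidean multipliers to all self-adjoint generators in this class with $m=2$. It follows that on $\R^n$, for \emph{every} such operator $L$ and $1<p<\infty$,
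\[
\sup_{t\ne0}\big\|e^{itL}(I+|t|L)^{-s}\big\|_{p\to p}<\infty
\quad\Longleftrightarrow\quad s\ge n\Big|\frac12-\frac1p\Big| .
\]
For a non-local operator with $a=m$ there may be no loss of derivatives at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Let $L$ be a non-negative self-adjoint operator on $L^2(\R^n)$, so that $u=e^{itL}f$ solves
\[
i\partial_tu+Lu=0,\qquad u(\cdot,0)=f .
\]
The $L^p$ theory of this equation is usually based on one of two hypotheses on the kernel $h_t$ of $e^{-tL}$. The first is the Gaussian bound
\begin{equation}\label{GRn}
|h_t(x,y)|\le Ct^{-n/m}\exp\Big(-c\Big(\frac{|x-y|^m}{t}\Big)^{\frac1{m-1}}\Big).
\end{equation}
The second is the Poisson type bound
\begin{equation}\label{PRn}
|h_t(x,y)|\le Ct^{-n/m}\Big(1+\frac{|x-y|}{t^{1/m}}\Big)^{-n-a}.
\end{equation}
Put $\sigma_p=|1/2-1/p|$. The estimate
\begin{equation}\label{miy}
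\|e^{itL}(I+L)^{-s}\|_{p\to p}\le C(1+|t|)^s,\qquad s\ge n\sigma_p,\quad 1<p<\infty,
\end{equation}
is due to Miyachi \cite{Mi} for $L=-\Delta$. It was proved under \eqref{GRn} by Chen, Duong, Li and Yan \cite{CDLY}, and under \eqref{PRn} with $a>[n/2]+1$ by Chen, Duong, Fan, Li and Yan \cite{CDFLY}. See \cite{JN,DN,BDN} for earlier, frequency localized estimates.

Two questions arise. How much more general is \eqref{PRn} than \eqref{GRn}? And is the index $n\sigma_p$ only the worst case, attained by $-\Delta$, or is it forced on each operator of the class? The answer to both changes at $a=m$.

\begin{theorem}\label{main0}
Let $L$ be a non-negative self-adjoint operator on $L^2(\R^n)$ which satisfies \eqref{PRn} for some $m>0$ and $a>m$.
\begin{itemize}
\item[(i)] Necessarily $m\ge2$, and $L$ satisfies the Gaussian bound \eqref{GRn}.
\item[(ii)] If $m=2$, $1<p<\infty$ and $s\ge0$, then
\begin{equation}\label{scale}
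\sup_{t\neq0}\|e^{itL}(I+|t|L)^{-s}\|_{p\to p}<\infty\quad\text{if and only if}\quad s\ge n\sigma_p .
\end{equation}
\end{itemize}
The same conclusions hold if $a>m/2$ and $e^{-tL}$ is local in the sense of Definition~\ref{def}. Without locality, both \textup{(i)} and \textup{(ii)} fail for $a=m$.
\end{theorem}

The closest precedents for (i) concern symmetric Markov semigroups. Grigor'yan and Kumagai \cite{GK} found a dichotomy between polynomial and exponential tails in two-sided heat kernel estimates. For local Dirichlet forms, the improvement of polynomial upper bounds to exponential ones is part of the work of Grigor'yan, Hu and Lau \cite{GH,GHL}. These arguments rest on the maximum principle or on the associated process. Neither is available for operators of higher order, for systems or for complex coefficients. Gaussian bounds for such operators have been derived from the structure of the generator, through perturbed forms \cite{Da}, finite propagation speed \cite{CS} or hypoellipticity \cite{St}. Poisson bounds have served as a weaker substitute for them since the work of Duong and Robinson \cite{DR}. We show that for $a>m$ the semigroup law alone produces the Gaussian tail, with its exact exponent $1/(m-1)$.

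Lower bounds as in (ii) go back to H\"ormander \cite{Ho} and Sj\"ostrand \cite{Sj} for the Laplacian. They pass to smooth elliptic operators by the transplantation theorem of Mitjagin and of Kenig, Stanton and Tomas \cite{KST}; see \cite{MMN} for smooth sub-Laplacians. In Theorem~\ref{main0} the operator is not assumed to be a differential operator, and there are no coefficients to freeze.

\subsection{Assumptions, framework and techniques of the proof}
Let $(X,d)$ be a separable metric space with a $\sigma$-finite Borel measure $\mu$, and let $V(x,r)=\mu(B(x,r))$. We call $X$ a space of homogeneous type with a dimension $n$ if
\begin{equation}\label{doub}
0<V(x,\lambda r)\le C\lambda^nV(x,r)<\infty,\qquad x\in X,\ r>0,\ \lambda\ge1 .
\end{equation}
This is assumed only where stated.

\begin{definition}\label{def}
Let $1<p<\infty$, let $a,m>0$, and let $\{T_t\}_{t\ge0}$ be a $C_0$-semigroup on $L^p(X)$. It satisfies $({\rm OD}_{a,m})$ if there is $M\ge1$ such that for all measurable $E,F\subset X$ and $t>0$,
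\[
\|\chi_ET_t\chi_F\|_{p\to p}\le M\Big(1+\frac{d(E,F)}{t^{1/m}}\Big)^{-a}.
\]
It is \emph{local} if $\langle T_tf,g\rangle=o(t)$ as $t\downarrow0$ whenever $f\in L^p$ and $g\in L^{p'}$ vanish outside two sets at positive distance from each other.
\end{definition}

Observe that $({\rm OD}_{a,m})$ with $a>m$ implies locality. For a bounded function $\phi$ we write $\ad_\phi S=[\phi,S]=\phi S-S\phi$. The following theorem is the core of the paper.

\begin{theorem}\label{abstract}
Let $\{T_t\}$ be a $C_0$-semigroup on $L^p(X)$, $1<p<\infty$, which satisfies $({\rm OD}_{a,m})$. Assume that $a>m$ or, more generally, that $a>m/2$ and $\{T_t\}$ is local. Then there is $R=R(M,a,m)$ such that for every bounded real $1$-Lipschitz function $\phi$,
\begin{equation}\label{fact}
\|\ad_\phi^kT_t\|_{p\to p}\le MR^k(k!)^{1-1/m}\,t^{k/m},\qquad k\ge0,\ t>0 .
\end{equation}
Consequently, if $m>1$, then
\begin{equation}\label{DG}
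\|\chi_ET_t\chi_F\|_{p\to p}\le C\exp\Big(-c\Big(\frac{d(E,F)^m}{t}\Big)^{\frac1{m-1}}\Big).
\end{equation}
If $m=1$, then $\chi_ET_t\chi_F=0$ whenever $d(E,F)>Rt$. If $m<1$, then $\chi_ET_t\chi_F=0$ whenever $d(E,F)>0$.
\end{theorem}

In Theorem~\ref{abstract} we allow $d$ to be a pseudometric whose open sets are measurable, so that systems are included. Its pointwise form reads as follows.

\begin{theorem}\label{kernel}
Let $X$ be a space of homogeneous type with a dimension $n$, and let $m>1$. Let $\{T_t\}$ be a $C_0$-semigroup on $L^2(X)$ with kernels satisfying
\begin{equation}\label{P}
|h_t(x,y)|\le\frac{C}{V(x,t^{1/m})}\Big(1+\frac{d(x,y)}{t^{1/m}}\Big)^{-n-a}
\end{equation}
for all $t>0$ and almost all $x,y$. If $a>m$, then
\begin{equation}\label{G}
|h_t(x,y)|\le\frac{C}{V(x,t^{1/m})}\exp\Big(-c\Big(\frac{d(x,y)^m}{t}\Big)^{\frac1{m-1}}\Big).
\end{equation}
If $a>m/2$, then \eqref{G} holds if and only if $\{T_t\}$ is local.
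\end{theorem}

The lower bound in \eqref{scale} comes from a general transplantation theorem.

\begin{theorem}\label{trans}
Let $L$ be a non-negative self-adjoint operator on $L^2(X)$ which is not a multiplication operator. Suppose that $e^{-tL}$ satisfies the hypotheses of Theorem~\ref{abstract} on $L^2(X)$ with $m\le2$. Then $m=2$, and there is an integer $k\ge1$ such that
\begin{equation}\label{tr}
\|F(-\Delta_{\R^k})\|_{p\to p}\le\liminf_{t\downarrow0}\|F(tL)\|_{p\to p}
\end{equation}
for all $1<p<\infty$ and all bounded continuous $F$ on $[0,\infty)$.

One can take $k=n$ if $X\subset\R^n$ carries the Euclidean distance and Lebesgue measure, and $\|e^{-tL}\|_{2\to\infty}\le Ct^{-n/4}$ for $0<t\le1$.
\end{theorem}

Neither threshold in Theorem~\ref{abstract} can be reached.

\begin{proposition}\label{sharp}
Let $m>0$.
\begin{itemize}
\item[(i)] There is a non-negative self-adjoint operator $L$ on $L^2(\R^n)$ which satisfies \eqref{PRn} with $a=m$, whose semigroup is not local, and for which $\sup_{t\in\R}\|e^{itL}\|_{p\to p}<\infty$ for all $1<p<\infty$.
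\item[(ii)] There are a pseudometric measure space $X$ and a local $C_0$-semigroup on $L^2(X)$ which satisfies $({\rm OD}_{m/2,m})$ but not \eqref{fact}. If $m>1$, it does not satisfy \eqref{DG}.
\end{itemize}
\end{proposition}

\begin{remark}
{\rm (i) The scale invariant form \eqref{scale} is needed for a statement about every operator. Let $L$ be the direct sum of the Dirichlet Laplacians on the unit cubes of $\R^n$. By Sobolev embedding and interpolation, $e^{itL}(I+L)^{-s}$ is bounded on $L^p$ already for $s>n\sigma_p/2$.

(ii) We do not obtain an analogue of Theorem~\ref{main0}(ii) for $m>2$. Nor do we know whether the threshold $m/2$ is optimal under the pointwise hypothesis \eqref{P}.}
\end{remark}

The proofs have three steps.

\smallskip
$\bullet$ \textbf{Step 1.} We write an off-diagonal block of $T_t$ as a double commutator with two cut-off functions whose supports are far apart, and halve the time repeatedly. Locality removes the term that is linear in this commutator. What remains is quadratic, and it improves the decay to every polynomial order.

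\smallskip
$\bullet$ \textbf{Step 2.} The Leibniz rule for $T_t=T_{t/2}T_{t/2}$ gives a recursion of Catalan type for the norms of $\ad_\phi^kT_t$. Its solution is \eqref{fact}.

\smallskip
$\bullet$ \textbf{Step 3.} When $m=2$, the limit of $(2t)^{-1}\ad^2_\phi T_t$ is a multiplication operator, which plays the role of a principal symbol. Testing $F(tL)$ on rapidly oscillating functions then gives \eqref{tr}.

\smallskip
Steps 1 and 2 adapt to semigroups the dyadic subdivision and the factorial decay in Lyons' extension theorem for multiplicative functionals \cite{Ly}. The absorption argument in Lemma~\ref{linear} is the iteration device of elliptic regularity theory \cite{Gi}. The use of commutators with Lipschitz functions follows \cite{JN,DN,CDFLY}.

\subsection{Applications}

\ 

\smallskip
1. The range of the Poisson theory.

\smallskip
The condition $a>[n/2]+1$ in \cite[Theorem 1.1]{CDFLY} implies $a>m$ whenever $m\le[n/2]+1$. In that range there is no admissible operator if $m<2$. If $m\ge2$, the admissible operators are exactly those with Gaussian bounds. This covers $m=2$ in all dimensions $n\ge2$. A non-Gaussian example must have $a\le m$, as the fractional Schr\"odinger operators in \cite{CDFLY} do. More generally, by Theorem~\ref{kernel}, every result proved under \eqref{G} remains true under \eqref{P} with $a>m$.

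\smallskip
2. Wave and Schr\"odinger equations on metric measure spaces.

\smallskip
Let $L\ge0$ be self-adjoint and let $e^{-tL}$ satisfy $({\rm OD}_{a,2})$ on $L^2(X)$ for some $a>2$. By \eqref{DG} and \cite[Lemma 3.2 and Theorem 3.4]{CS}, $\cos(t\sqrt L)$ has finite propagation speed. Moreover, $e^{i|\xi|^2}$ is not an $L^p$ multiplier for $p\ne2$ \cite{Ho}. So unless $L$ is a multiplication operator, Theorem~\ref{trans} gives
\[
\lim_{t\downarrow0}\|e^{itL}\|_{p\to p}=\infty,\qquad p\ne2 .
\]
Thus the Schr\"odinger equation is ill-posed in $L^p$ for every non-trivial operator with Davies--Gaffney estimates.

\smallskip
3. Spectral multipliers and spectral expansions.

\smallskip
Let $L$ be as in Theorem~\ref{main0} with $m=2$, and fix $0\neq\eta\in C_c^\infty(0,\infty)$. By part (i) and \cite{DOS}, the estimate
\[
\|F(L)\|_{p\to p}\le C\Big(|F(0)|+\sup_{r>0}\|\eta F(r\,\cdot)\|_{C^\beta}\Big)
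\]
holds for all $1<p<\infty$ when $\beta>n/2$. Conversely, if it holds for some $p$, the choice $F(\lambda)=e^{it\lambda}(1+|t|\lambda)^{-\beta}$ and part (ii) show that $\beta\ge n\sigma_p$. So the critical order is $n/2$ for each individual $L$.

If $n\ge2$ and $p\ne2$, the projections $\chi_{[0,\lambda]}(L)$ are never uniformly bounded on $L^p$. Otherwise we could apply \eqref{tr} to $F=\delta^{-1}\int_1^{1+\delta}\chi_{[0,\lambda]}\,d\lambda$ and let $\delta\to0$, contradicting Fefferman's ball multiplier theorem \cite{Fe}.

\subsection{Notation and structure of the paper}
Functions are identified with the multiplication operators they define. For an operator $S$ on $L^2$, $\|S\|_{p\to p}\in[0,\infty]$ is computed on $L^2\cap L^p$. We write $x_+=\max\{x,0\}$, and for a semigroup on $L^p(X)$ we put
\[
\omega(t,r)=\sup\{\|\chi_ET_t\chi_F\|_{p\to p}:\ d(E,F)\ge r\},\qquad t>0,\ r\ge0 .
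\]
Section 2 contains elementary facts about kernels and commutators. Theorems~\ref{abstract} and \ref{kernel} are proved in Section 3, Theorems~\ref{trans} and \ref{main0} in Section 4, and Proposition~\ref{sharp} in Section 5.

\section{Preliminaries}

\subsection{Basic properties of Poisson type bounds}

\begin{lemma}\label{basic}
Assume \eqref{doub} and \eqref{P}. Then, for $r\ge0$ and almost everywhere,
\begin{gather}
|h_t(x,y)|\le C\min\{V(x,t^{1/m})^{-1},V(y,t^{1/m})^{-1}\},\label{sup}\\
\int_{d(x,y)\ge r}\big(|h_t(x,y)|+|h_t(y,x)|\big)\,d\mu(y)\le C(1+r/t^{1/m})^{-a},\label{tail}\\
\|h_t(x,\cdot)\|_2^2+\|h_t(\cdot,x)\|_2^2\le CV(x,t^{1/m})^{-1}.\label{L2}
\end{gather}
In particular, $({\rm OD}_{a,m})$ holds on $L^2(X)$.
\end{lemma}

\begin{proof}
Let $\rho=t^{1/m}$. By \eqref{doub},
\begin{equation}\label{vol}
V(y,\rho)\le C(1+d(x,y)/\rho)^nV(x,\rho),
\end{equation}
which gives \eqref{sup}. If $s\ge\rho$ and $y\in B(x,s)$, then $V(x,s)\le V(y,2s)\le C(s/\rho)^nV(y,\rho)$. Hence
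\[
\int_{B(x,s)}\big(V(x,\rho)^{-1}+V(y,\rho)^{-1}\big)\,d\mu(y)\le C(s/\rho)^n,
\]
and summation over dyadic annuli gives \eqref{tail}. The bound \eqref{L2} follows from \eqref{sup} and \eqref{tail} with $r=0$. Finally, $({\rm OD}_{a,m})$ follows from \eqref{tail} by Schur's test.
\end{proof}

\subsection{Commutators with Lipschitz functions}
From here to the end of Section 3.2, $\{T_t\}$ satisfies $({\rm OD}_{a,m})$ on $L^p(X)$, $\|\cdot\|$ is the operator norm on $L^p(X)$, and constants depend only on $M,a,m$ unless indicated otherwise. Note that $\|T_t\|\le M$.

\begin{lemma}\label{slice}
Let $\phi$ be bounded, real and $1$-Lipschitz. For $k\ge0$ and $w>0$,
\begin{equation}\label{sl}
\|\ad_\phi^kT_t\|\le\sum_{\ell\in\Z}\big((|\ell|+1)w\big)^k\,\omega\big(t,(|\ell|-1)_+w\big).
\end{equation}
Moreover, if $\psi:X\to[0,1]$ has Lipschitz constant at most $1/r$, then
\begin{equation}\label{cut}
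\|[\psi,T_t]\|\le C(t/r^m)^{\varepsilon}\quad\text{for }0<t\le r^m,\qquad\text{where }\varepsilon=\frac{a}{m(a+2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_i$ be the indicator function of $\{iw\le\phi<(i+1)w\}$, and put $S_\ell=\sum_iP_{i+\ell}T_tP_i$. Then $T_t=\sum_\ell S_\ell$, and all these sums are finite. Since the slabs are disjoint,
\[
\|S_\ell\|\le\sup_i\|P_{i+\ell}T_tP_i\|\le\omega\big(t,(|\ell|-1)_+w\big).
\]
Write $\phi=\phi_0+\phi_1$ with $\phi_0=\sum_i(i+\frac12)wP_i$, so that $|\phi_1|\le w/2$. The maps $\ad_{\phi_0}$ and $\ad_{\phi_1}$ commute, $\ad_{\phi_0}S_\ell=\ell wS_\ell$, and $\|\ad_{\phi_1}S\|\le w\|S\|$ for every $S$. Thus $\|\ad_\phi^kS_\ell\|\le((|\ell|+1)w)^k\|S_\ell\|$, which proves \eqref{sl}.

Now take $\phi=r\psi$ and $w=r/J$, where $J$ is a positive integer. Then $S_\ell=0$ for $|\ell|>J$. Separating $|\ell|\le1$ from $2\le|\ell|\le J$, we obtain
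\[
\|[\psi,T_t]\|\le5MJ^{-1}+4MJ(Ju)^a,\qquad u=t^{1/m}/r\le1 .
\]
The choice $J=\lceil u^{-a/(a+2)}\rceil$ gives \eqref{cut}.
\end{proof}

\section{Off-diagonal estimates}

\subsection{Polynomial decay of every order}
In this subsection $\{T_t\}$ is local and $a>m/2$. Fix a real $1$-Lipschitz function $\phi$, not necessarily bounded. For $\rho>0$ let $A_\pm=\{\pm\phi\ge\rho\}$ and
\[
N(t,\rho)=\max\big\{\|\chi_{A_+}T_t\chi_{A_-}\|,\ \|\chi_{A_-}T_t\chi_{A_+}\|\big\}.
\]
This quantity is non-increasing in $\rho$, and $N(t,\rho)\le\omega(t,2\rho)$. Conversely, if $d(E,F)\ge r>0$, the choice $\phi=d(\cdot,F)-r/2$ gives
\begin{equation}\label{back}
\|\chi_ET_t\chi_F\|\le N(t,r/2).
\end{equation}

\begin{lemma}\label{key}
Let $\rho,w>0$ and $0<t\le w^m$, and put $t_l=2^{-l}t$. Then
\begin{equation}\label{rec}
N(t,\rho+2w)\le C\sum_{l=1}^\infty2^l\Big\{\Big(\frac{t_l}{w^m}\Big)^\varepsilon N(t_l,\rho)+\omega(t_l,w)^2\Big\}.
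\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\psi_\pm=\min\{1,(\pm\phi-\rho-w)_+/w\},\qquad D^\pm_\tau=[\psi_\pm,T_\tau],\qquad G_\tau=[\psi_+,[\psi_-,T_\tau]].
\]
Since $\psi_+\psi_-=0$, we have
\begin{equation}\label{Gdef}
G_\tau=-\psi_+T_\tau\psi_--\psi_-T_\tau\psi_+ .
\end{equation}
As $\psi_\pm=1$ on $\{\pm\phi\ge\rho+2w\}$, it follows that $N(t,\rho+2w)\le\|G_t\|$. The Leibniz rule applied to $T_{2\tau}=T_\tau T_\tau$ gives
\begin{equation}\label{leib}
G_{2\tau}=T_\tau G_\tau+G_\tau T_\tau+Q_\tau,\qquad Q_\tau=D^+_\tau D^-_\tau+D^-_\tau D^+_\tau .
\end{equation}

We first estimate $Q_\tau$. Let $A_0=\{|\phi|<\rho\}$, and insert $1=\chi_{A_+}+\chi_{A_-}+\chi_{A_0}$ between the two factors of $D^+_\tau D^-_\tau$. The function $\psi_\pm$ vanishes outside $A_\pm$. Therefore
\[
D^+_\tau D^-_\tau=-D^+_\tau\,(\chi_{A_+}T_\tau\psi_-)+(\psi_+T_\tau\chi_{A_-})\,D^-_\tau-(\psi_+T_\tau\chi_{A_0})(\chi_{A_0}T_\tau\psi_-).
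\]
The sets $\{\psi_\pm\ne0\}$ are at distance at least $w$ from $A_0$. We treat $D^-_\tau D^+_\tau$ in the same way and use \eqref{cut} to get
\begin{equation}\label{Q}
\|Q_\tau\|\le C(\tau/w^m)^\varepsilon N(\tau,\rho)+2\,\omega(\tau,w)^2,\qquad 0<\tau\le w^m .
\end{equation}

Next, set
\[
G^{(l)}=\sum_{j=0}^{2^l-1}T_{t-(j+1)t_l}\,G_{t_l}\,T_{jt_l},\qquad l\ge0,
\]
so that $G^{(0)}=G_t$. By \eqref{leib} and the semigroup law,
\[
G^{(l-1)}-G^{(l)}=\sum_{j=0}^{2^{l-1}-1}T_{t-(2j+2)t_l}\,Q_{t_l}\,T_{2jt_l}.
\]
Hence $\|G^{(l-1)}-G^{(l)}\|\le M^22^{l-1}\|Q_{t_l}\|$. In view of \eqref{Q}, it remains to show that $G^{(l)}\to0$ in the weak operator topology.

By \eqref{Gdef} and locality, $t_l^{-1}G_{t_l}\to0$ in that topology. This sequence is thus bounded in norm, and $\langle t_l^{-1}G_{t_l}u,v\rangle\to0$ uniformly for $u$ and $v$ in compact sets. Let $f\in L^p$ and $g\in L^{p'}$. The sets $K=\{T_sf:0\le s\le t\}$ and $K'=\{T_s^*g:0\le s\le t\}$ are compact, because the adjoint of a $C_0$-semigroup on a reflexive space is strongly continuous. Consequently
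\[
|\langle G^{(l)}f,g\rangle|\le t\sup_{u\in K,\,v\in K'}|\langle t_l^{-1}G_{t_l}u,v\rangle|\longrightarrow0 .\qedhere
\]
\end{proof}

Locality is a qualitative assumption. The next lemma turns it into a uniform estimate.

\begin{lemma}\label{linear}
For all $t,r>0$ we have $\omega(t,r)\le Ct/r^m$.
\end{lemma}

\begin{proof}
Put $H(\rho)=\sup_{t>0}N(t,\rho)/t$. By locality, the bound $\|T_t\|\le M$ and the uniform boundedness principle, $H(\rho)<\infty$ for each $\rho>0$.

Let $0<\delta\le1$. If $t\le\delta w^m$, then \eqref{rec} and $({\rm OD}_{a,m})$ give
\begin{align*}
N(t,\rho+2w)&\le C\delta^\varepsilon tH(\rho)+C\sum_{l\ge1}2^l\Big(\frac{t_l}{w^m}\Big)^{2a/m}\\
&\le C\delta^\varepsilon tH(\rho)+\frac{Ct}{w^m},
\end{align*}
where we used $2a/m>1$. If $t>\delta w^m$, then $N(t,\rho+2w)\le Mt/(\delta w^m)$. Fixing $\delta$ small enough, we conclude that
\[
H(\rho+2w)\le2^{-m-1}H(\rho)+Cw^{-m}\qquad\text{for all }\rho,w>0 .
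\]
With $\rho_j=(1+2^{-j})\rho/2$ this yields $H(\rho_j)\le2^{-m-1}H(\rho_{j+1})+C2^{jm}\rho^{-m}$. Iterating $J$ times,
\[
H(\rho)\le2^{-(m+1)J}H(\rho/2)+C\rho^{-m}\sum_{j\ge0}2^{-j}.
\]
Since $H(\rho/2)$ is finite, letting $J\to\infty$ gives $H(\rho)\le C\rho^{-m}$, with $C$ independent of $\phi$. Now apply \eqref{back}.
\end{proof}

\begin{proposition}\label{allorders}
For every $b\ge1$ there is $C_b$ such that $\omega(t,r)\le C_b(t/r^m)^b$ for all $t,r>0$.
\end{proposition}

\begin{proof}
The case $b=1$ is Lemma~\ref{linear}. Since $\omega\le M$, it suffices to pass from an exponent $b\ge1$ to $b'=b+\min\{\varepsilon,1\}$, and we may assume $t\le(r/6)^m$. Use \eqref{back} and \eqref{rec} with $\rho=w=r/6$. Since $2b\ge b'>1$, we get
\[
\omega(t,r)\le C'_b\sum_{l\ge1}2^l\Big\{\Big(\frac{t_l}{w^m}\Big)^{b+\varepsilon}+\Big(\frac{t_l}{w^m}\Big)^{2b}\Big\}\le C_{b'}\Big(\frac t{r^m}\Big)^{b'}.\qedhere
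\]
\end{proof}

\subsection{Gaussian off-diagonal estimates}

\begin{proof}[Proof of Theorem~\ref{abstract}]
Let $\phi$ be bounded, real and $1$-Lipschitz, and define
\[
\alpha_k=\sup_{t>0}t^{-k/m}\|\ad_\phi^kT_t\| .
\]
Then $\alpha_0\le M$. By \eqref{sl} with $w=t^{1/m}$ and Proposition~\ref{allorders}, each $\alpha_k$ is bounded by a finite constant depending only on $k,M,a,m$. The Leibniz rule for $T_t=T_{t/2}T_{t/2}$ gives
\[
\alpha_k\le2^{-k/m}\sum_{j=0}^k\binom kj\alpha_j\alpha_{k-j}.
\]
Choose $k_0\ge2$ with $2^{-k_0/m}\le1/(4M)$. For $k\ge k_0$ the terms $j=0$ and $j=k$ contribute at most $\alpha_k/2$, and they can be absorbed. Write $\alpha_k=(k!)^{1-1/m}\beta_k$. Since
\[
\binom kj\big(j!\,(k-j)!\big)^{1-1/m}=(k!)^{1-1/m}\binom kj^{1/m}\le(k!)^{1-1/m}2^{k/m},
\]
we arrive at
\[
\beta_k\le2\sum_{j=1}^{k-1}\beta_j\beta_{k-j},\qquad k\ge k_0 .
\]
Take $R$ so large that $\beta_k\le R^k/(32k^2)$ for $1\le k<k_0$. As $\sum_{j=1}^{k-1}j^{-2}(k-j)^{-2}\le16k^{-2}$, induction extends this bound to all $k\ge1$. This proves \eqref{fact}.

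Let $r=d(E,F)>0$ and $\phi=\min\{d(\cdot,F),r\}$. Then $\chi_E(\ad_\phi^kT_t)\chi_F=r^k\chi_ET_t\chi_F$, and so
\begin{equation}\label{kk}
\|\chi_ET_t\chi_F\|\le M\big(Rt^{1/m}/r\big)^k(k!)^{1-1/m},\qquad k\ge0 .
\end{equation}
For $m\le1$ we let $k\to\infty$. For $m>1$ we use $k!\le k^k$ and take for $k$ the integer part of $(r/(eRt^{1/m}))^{m/(m-1)}$. The right-hand side of \eqref{kk} is then at most $Me^{-k}$, which gives \eqref{DG}.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[Proof of Theorem~\ref{kernel}]
If \eqref{G} holds, then \eqref{P} holds for every $a$, and the semigroup is local by Lemma~\ref{basic}. Conversely, suppose that $a>m$, or that $a>m/2$ and the semigroup is local. By Lemma~\ref{basic} and Theorem~\ref{abstract}, \eqref{DG} holds on $L^2(X)$.

Fix $t>0$. We may assume that $r=d(x,y)\ge t^{1/m}$. Put
\[
u=(r^m/t)^{1/(m-1)},\qquad s=\tfrac13te^{-\delta[u]},\qquad B=B(x,r/3),\qquad B'=B(y,r/3),
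\]
where $\delta>0$ will be chosen below. Only countably many values of $s$ occur. Hence, for almost all $(x,y)$, the semigroup law gives $h_t(x,y)={\rm I}+{\rm II}+{\rm III}$, where
\begin{align*}
{\rm I}&=\int_{X\setminus B'}h_{t-s}(x,z)h_s(z,y)\,d\mu(z),\\
{\rm II}&=\int_{B'}\int_{X\setminus B}h_s(x,z')h_{t-2s}(z',z)h_s(z,y)\,d\mu(z')\,d\mu(z),\\
{\rm III}&=\int_{B'}\int_{B}h_s(x,z')h_{t-2s}(z',z)h_s(z,y)\,d\mu(z')\,d\mu(z).
\end{align*}
Let $W=(r/t^{1/m})^nV(x,t^{1/m})^{-1}$, and note that $t/3\le t-2s\le t$. By \eqref{sup} and \eqref{vol}, the factor $h_{t-s}(x,z)$ in I and the factor $h_{t-2s}(z',z)$ in II are bounded by $CW$. Thus \eqref{tail} gives
\[
|{\rm I}|+|{\rm II}|\le CW(s/t)^{a/m}\le CWe^{-\delta au/m}.
\]
Since $d(B,B')\ge r/3$, we deduce from \eqref{DG}, \eqref{L2}, \eqref{doub} and \eqref{vol} that
\begin{align*}
|{\rm III}|&\le Ce^{-cu}V(x,s^{1/m})^{-1/2}V(y,s^{1/m})^{-1/2}\\
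&\le CWe^{-cu+\delta nu/m},
\end{align*}
with $c>0$ independent of $\delta$. Take $\delta=cm/(2n)$. The factor $(r/t^{1/m})^n$ in $W$ is a power of $u$, so \eqref{G} follows.
\end{proof}

\section{Proof of Theorems~\ref{trans} and \ref{main0}}

\subsection{The principal symbol}
Let $L\ge0$ be self-adjoint, and let $T_t=e^{-tL}$ satisfy the hypotheses of Theorem~\ref{abstract} on $L^2(X)$ with $m\le2$. Denote by $q$ the closed form of $L$, by $\mathcal F$ its domain, and by $\mathcal A$ the space of bounded real Lipschitz functions. We set $q=\infty$ outside $\mathcal F$. By the spectral theorem,
\[
q_t(u):=t^{-1}\langle(I-T_t)u,u\rangle\longrightarrow q(u)\quad\text{as }t\downarrow0,\qquad u\in L^2(X).
\]
By \eqref{fact}, for $\phi\in\mathcal A$ and $t\le1$,
\begin{equation}\label{23}
\|\ad_\phi^2T_t\|_{2\to2}\le C_\phi t^{2/m}\le C_\phi t,\qquad\|\ad_\phi^3T_t\|_{2\to2}\le C_\phi t^{3/2}.
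\end{equation}

We use the fact that a bounded operator on $L^2(X)$ which commutes with $\mathcal A$ is a multiplication operator. Indeed, it commutes with the indicator functions of closed sets, hence with all of $L^\infty(X)$, which is maximal abelian.

\begin{lemma}\label{symbol}
Let $\phi\in\mathcal A$ and $U_s=e^{is\phi}$. As $t\downarrow0$, the operators $(2t)^{-1}\ad_\phi^2T_t$ converge weakly to multiplication by a function $\Gamma(\phi)\ge0$ in $L^\infty(X)$. Each $U_s$ is bounded on $\mathcal F$, and there is a bounded Hermitian form $b$ on $\mathcal F$ such that
\begin{equation}\label{quad}
q(U_su)=q(u)+s\,b(u)+s^2\langle\Gamma(\phi)u,u\rangle,\qquad u\in\mathcal F,\ s\in\R .
\end{equation}
If $\Gamma(\phi)=0$ for all $\phi\in\mathcal A$, then $L$ is a multiplication operator.
\end{lemma}

\begin{proof}
Put $\Gamma_t=(2t)^{-1}\ad_\phi^2T_t$ and $b_t(u)=t^{-1}\langle i(\ad_\phi T_t)u,u\rangle$. Taylor's formula for $s\mapsto U_{-s}T_tU_s$ and \eqref{23} give
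\begin{equation}\label{taylor}
q_t(U_su)=q_t(u)+s\,b_t(u)+s^2\langle\Gamma_tu,u\rangle+O\big(|s|^3t^{1/2}\|u\|_2^2\big).
\end{equation}
Add the formulas for $s$ and $-s$, and let $t\downarrow0$. Since the $\Gamma_t$ are uniformly bounded,
\begin{equation}\label{par}
q(U_su)+q(U_{-s}u)\le2q(u)+Cs^2\|u\|_2^2 .
\end{equation}
So $U_s$ is bounded on $\mathcal F$. The same sum now shows that $\langle\Gamma_tu,u\rangle$ converges for $u\in\mathcal F$. By polarization and density, $\Gamma_t$ converges weakly to a bounded self-adjoint operator $\Gamma(\phi)$. Subtracting the formulas for $s=\pm1$, we see that
\[
b_t(u)\longrightarrow b(u):=\tfrac12\big(q(U_1u)-q(U_{-1}u)\big),\qquad u\in\mathcal F .
\]
This proves \eqref{quad}. Since $q\ge0$, letting $s\to\infty$ gives $\Gamma(\phi)\ge0$.

The map $(\phi_1,\phi_2,\phi_3)\mapsto\ad_{\phi_1}\ad_{\phi_2}\ad_{\phi_3}T_t$ is trilinear and symmetric. Polarizing \eqref{23}, we find $\|[\eta,\Gamma_t]\|_{2\to2}=O(t^{1/2})$ for each $\eta\in\mathcal A$. Hence $\Gamma(\phi)$ commutes with $\mathcal A$ and is a multiplication operator.

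Finally, if $\Gamma(\phi)=0$, then \eqref{quad} and $q\ge0$ force $b=0$. Then $U_s$ preserves $q$, so that $T_t$ commutes with every $U_s$ and hence with $\phi$. The last assertion follows.
\end{proof}

\begin{lemma}\label{limit}
Let $\phi\in\mathcal A$, let $F$ be bounded and continuous, and let $f\in L^2(X)$. Then
\[
\big\|F(\lambda^{-2}L)(e^{i\lambda\phi}f)-e^{i\lambda\phi}F(\Gamma(\phi))f\big\|_2\longrightarrow0\qquad\text{as }\lambda\to\infty .
\]
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(\phi)$, $L_\lambda=\lambda^{-2}U_{-\lambda}LU_\lambda$ and $u_\lambda=(L_\lambda-i)^{-1}f$. By \cite[Theorems VIII.19 and VIII.20]{RS}, it suffices to show that $u_\lambda\to u:=(\Gamma-i)^{-1}f$ in $L^2$ for every $f$. We have
\begin{equation}\label{en}
\langle f,u_\lambda\rangle=\lambda^{-2}q(U_\lambda u_\lambda)-i\|u_\lambda\|_2^2 .
\end{equation}
Thus $\|u_\lambda\|_2\le\|f\|_2$ and $q(U_\lambda u_\lambda)\le\lambda^2\|f\|_2^2$. Applying \eqref{par} to $U_\lambda u_\lambda$ with $s=\lambda$, we get $q(u_\lambda)\le C\lambda^2\|f\|_2^2$. So $\lambda^{-1}u_\lambda$ is bounded in $\mathcal F$ and tends to $0$ in $L^2$. Therefore it tends to $0$ weakly in $\mathcal F$.

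By \eqref{quad}, for every $v\in\mathcal F$,
\[
\langle f,v\rangle=\lambda^{-1}q(\lambda^{-1}u_\lambda,v)+b(\lambda^{-1}u_\lambda,v)+\langle(\Gamma-i)u_\lambda,v\rangle .
\]
The first two terms on the right tend to $0$. Hence $u_\lambda\to u$ weakly in $L^2$. By \eqref{en},
\[
\|u_\lambda\|_2^2=-\Im\langle f,u_\lambda\rangle\longrightarrow-\Im\langle f,u\rangle=\|u\|_2^2,
\]
so the convergence is strong.
\end{proof}

\subsection{Transplantation}
The map $\phi\mapsto\Gamma(\phi)$ is quadratic. So for $\Phi\in\mathcal A^k$ there is a bounded measurable field $A_\Phi$ of real non-negative symmetric $k\times k$ matrices such that
\[
\Gamma(\xi\cdot\Phi)=A_\Phi\xi\cdot\xi,\qquad\xi\in\R^k .
\]

\begin{proposition}\label{rank}
If $\det A_\Phi>0$ on a set of positive measure for some $\Phi\in\mathcal A^k$, then \eqref{tr} holds.
\end{proposition}

\begin{proof}
By duality, with $F$ replaced by $\overline F$, we may assume $p\le2$. Let $\Lambda$ be the right-hand side of \eqref{tr}, and suppose that it is finite. The essential range of $A_\Phi$ contains a positive definite matrix $A_0$. Replacing $\Phi$ by $A_0^{-1/2}\Phi$, we may assume that $A_0$ is the identity. Given $0<\theta\le1/2$, choose a set $K$ with $0<\mu(K)<\infty$ on which $\|A_\Phi-I\|\le\theta$.

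We claim that for every continuous function $H$ on $\mathbb T^k=\R^k/2\pi\Z^k$, with its normalized measure,
\begin{equation}\label{equi}
\lim_{\lambda\to\infty}\frac1{\mu(K)}\int_KH(\lambda\Phi)\,d\mu=\int_{\mathbb T^k}H .
\end{equation}
It suffices to treat $H(y)=e^{i\nu\cdot y}$ with $0\neq\nu\in\Z^k$. Let $\zeta$ be real and continuous, with $\zeta(0)=0$ and $\zeta=1$ on $[1/2,\infty)$. On $K$ we have $\zeta(A_\Phi\nu\cdot\nu)=1$. So Lemma~\ref{limit} gives
\[
\langle e^{i\lambda\nu\cdot\Phi}\chi_K,\chi_K\rangle=\langle e^{i\lambda\nu\cdot\Phi}\chi_K,\zeta(\lambda^{-2}L)\chi_K\rangle+o(1).
\]
By the spectral theorem, $\zeta(\lambda^{-2}L)\chi_K\to0$ in $L^2$. This proves \eqref{equi}.

Let $g(y)=\sum_\nu c_\nu e^{i\nu\cdot y}$ be a trigonometric polynomial, and put
\[
g_F(y)=\sum_\nu c_\nu F(|\nu|^2)e^{i\nu\cdot y},\qquad f_\lambda=\chi_K\,g(\lambda\Phi).
\]
By Lemma~\ref{limit},
\[
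F(\lambda^{-2}L)f_\lambda-\chi_K\sum_\nu c_\nu F(A_\Phi\nu\cdot\nu)e^{i\lambda\nu\cdot\Phi}\longrightarrow0
\]
in $L^2(X)$, and hence in $L^p(K)$. On $K$, the sum differs from $g_F(\lambda\Phi)$ by at most a constant $\kappa(\theta)$, which depends only on $g,F,\theta$ and tends to $0$ with $\theta$. Now use \eqref{equi} for $|g|^p$ and $|g_F|^p$, along a sequence of $\lambda$ for which $\|F(\lambda^{-2}L)\|_{p\to p}\to\Lambda$. We obtain
\[
\|g_F\|_{L^p(\mathbb T^k)}\le\Lambda\|g\|_{L^p(\mathbb T^k)}+\kappa(\theta).
\]
Letting $\theta\to0$, we see that $\{F(|\nu|^2)\}_\nu$ is a multiplier of $L^p(\mathbb T^k)$ of norm at most $\Lambda$.

The number $\Lambda$ does not change if $F$ is replaced by $F(\delta^2\,\cdot)$, $\delta>0$. A continuous function on $\R^k$ whose restrictions to all lattices $\delta\Z^k$ are multipliers of $L^p(\mathbb T^k)$ of norm at most $\Lambda$ is a multiplier of $L^p(\R^k)$ of norm at most $\Lambda$ \cite[Chapter VII, Theorem 3.18]{SW}. This proves \eqref{tr}.
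\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Since $L$ is not a multiplication operator, Lemma~\ref{symbol} provides $\phi\in\mathcal A$ with $\Gamma(\phi)\ne0$. By \eqref{23} this forces $m=2$, and Proposition~\ref{rank} applies with $k=1$.

In the Euclidean case, take a bounded set $K\subset X$ of positive measure and $\Phi\in\mathcal A^n$ with $\Phi(x)=x$ on $K$. By Plancherel's theorem, with the Hilbert--Schmidt norm in the second line,
\begin{align*}
&\int_{\R^n}\big\|e^{-\lambda^{-2}L}(e^{i\lambda\xi\cdot\Phi}\chi_K)\big\|_2^2\,d\xi\\
&\qquad=\Big(\frac{2\pi}\lambda\Big)^n\|\chi_Ke^{-\lambda^{-2}L}\|_{\rm HS}^2
\le\Big(\frac{2\pi}\lambda\Big)^n|K|\,\|e^{-\lambda^{-2}L}\|_{2\to\infty}^2\le C|K|
\end{align*}
for $\lambda\ge1$. Lemma~\ref{limit} and Fatou's lemma give
\[
\int_K\int_{\R^n}e^{-2A_\Phi(x)\xi\cdot\xi}\,d\xi\,dx\le C|K| .
\]
Hence $\det A_\Phi>0$ almost everywhere on $K$, and Proposition~\ref{rank} applies with $k=n$.
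\end{proof}

\subsection{The Schr\"odinger group on $L^p(\R^n)$}

\begin{proof}[Proof of Theorem~\ref{main0}]
Under either set of assumptions, Lemma~\ref{basic} shows that $e^{-tL}$ satisfies the hypotheses of Theorem~\ref{abstract}. By \eqref{L2}, $\chi_Be^{-tL}$ is a non-zero Hilbert--Schmidt operator for every ball $B$, so $L$ is not a multiplication operator. Theorem~\ref{trans} excludes $m<2$, and Theorem~\ref{kernel} gives \eqref{GRn}.

Let $m=2$ and $s\ge n\sigma_p$. After conjugation by a dilation, $|t|L$ satisfies \eqref{GRn} with the same constants as $L$. By \cite[Theorem 1.1]{CDLY}, the Gaussian bound implies \eqref{miy}, with a constant that depends on the operator only through the constants in \eqref{GRn}. Applying this to $|t|L$ at the times $\pm1$ shows that the supremum in \eqref{scale} is finite.

Conversely, suppose that this supremum is finite. By \eqref{L2}, Theorem~\ref{trans} applies with $k=n$. Taking $F(\lambda)=e^{i\lambda}(1+\lambda)^{-s}$, we find that $e^{i|\xi|^2}(1+|\xi|^2)^{-s}$ is a multiplier of $L^p(\R^n)$. This requires $s\ge n\sigma_p$ \cite{Sj,Mi}.

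The failure for $a=m$ is Proposition~\ref{sharp}(i), which is proved next.
\end{proof}

\section{Results on sharpness: Proof of Proposition~\ref{sharp}}

\subsection{The threshold $a=m$}
We use the hierarchical Laplacian, a well-known operator (see \cite{BGPW}). Let $\mathbb E_j$ be the averaging operator over the dyadic cubes of side $2^{-j}$ in $\R^n$, and let
\[
L=\sum_{j\in\Z}2^{jm}(\mathbb E_j-\mathbb E_{j-1}).
\]
Summation by parts gives $e^{-tL}=\sum_jc_j(t)\mathbb E_j$, where
\[
0\le c_j(t)=e^{-t2^{jm}}-e^{-t2^{(j+1)m}}\le Ct2^{jm}e^{-t2^{jm}}.
\]
The kernel of $\mathbb E_j$ is at most $2^{jn}$, and it vanishes unless $2^j|x-y|\le\sqrt n$. Therefore
\[
0\le h_t(x,y)\le C\min\{t^{-n/m},\,t|x-y|^{-n-m}\},
\]
which is \eqref{PRn} with $a=m$. For $x,y\in[0,1)^n$ and $t\le1$ we have $h_t(x,y)\ge c_0(t)\ge ct$, so the semigroup is not local. In particular, it has no Gaussian bound. Finally, $e^{itL}$ is a martingale transform with unimodular coefficients. By Burkholder's theorem \cite{Bu} it is bounded on $L^p$, $1<p<\infty$, uniformly in $t$. This proves (i).

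\subsection{The threshold $a=m/2$}
The example is a randomized version of the classical Markov chains whose states are ordered like the rationals (see \cite{Ch}).

Let $X=\{1,2,\dots\}$ and $\tau_v=2^{-v}$. Divide $X$ into consecutive finite non-empty blocks $I_1,I_2,\dots$ such that
\begin{equation}\label{blocks}
\#I_j\ge\sum_{u\in I_1\cup\dots\cup I_{j-1}}\tau_u^{-1}.
\end{equation}
Let $x_1,x_2,\dots$ enumerate $\mathbb Q\cap[0,1]$. For $u\in I_i$ and $v\in I_j$ put
\[
\mu(\{v\})=\frac{\tau_v}{\#I_j},\qquad d_0(u,v)=|x_i-x_j|,\qquad d=d_0^{\,\theta},
\]
where $0<\theta\le1$ and $\theta m<1$. Then $\mu(X)\le1$ and $d\le1$.

\smallskip
\noindent\textbf{The semigroup.} Independently for each $j$, choose $Y_j$ uniformly in $I_j$, and then an exponential random variable $\xi_j$ with mean $\tau_{Y_j}$. Almost surely $\sum_j\xi_j<\infty$. To start a particle at $u\in I_i$, we condition on $Y_i=u$. For each $j$ with $x_j\ge x_i$, the particle occupies $Y_j$ during the interval $[S_j,S_j+\xi_j)$, where
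\[
S_j=\sum_{l:\ x_i\le x_l<x_j}\xi_l .
\]
It is killed at the time $\sum_{x_l\ge x_i}\xi_l$.

The times before killing which lie in none of these intervals form a null set. This set is the translate by $\xi_i$ of a set independent of $\xi_i$, so it almost surely misses any given $t$. By the lack of memory of the exponential law, the probabilities $P_t(u,v)$ of being at $v$ at time $t$ therefore satisfy the Chapman--Kolmogorov equation. We define $T_tf(u)=\sum_vP_t(u,v)f(v)$.

Clearly $P_t(u,u)=e^{-t/\tau_u}$. If $v\in I_j$, $v\ne u$ and $x_j\le x_i$, then $P_t(u,v)=0$. If $x_j>x_i$, then
\[
P_t(u,v)=\frac1{\#I_j}\,\mathbb E\big[e^{-(t-S_j)/\tau_v};\ S_j\le t\big]=\mu(\{v\})\,k_t(u,v),
\]
where $t\mapsto k_t(u,v)$ is the density of $S_j+\xi_j$ given $Y_i=u$ and $Y_j=v$. Set $k_t=0$ for all other pairs. Thus $T_t$ is the sum of multiplication by $e^{-t/\tau_u}$ and the integral operator $K_t$ with kernel $k_t$.

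\smallskip
\noindent\textbf{The off-diagonal estimate.} The density $k_t(u,v)$ is the convolution of two exponential densities, with means $\tau_u$ and $\tau_v$, and a probability measure on $[0,\infty)$. Hence, for $u<v$ in different blocks,
\[
k_t(u,v)+k_t(v,u)\le\tau_u^{-1}\min\{1,t/\tau_v\},
\]
one of the two terms being zero. Using $\mu(\{u\})\le\tau_u$ and \eqref{blocks}, we get
\begin{align*}
\|K_t\|_{\rm HS}^2&\le\sum_j\sum_{v\in I_j}\frac{\tau_v}{\#I_j}\min\{1,t/\tau_v\}^2\sum_{u\in I_1\cup\dots\cup I_{j-1}}\tau_u^{-1}\\
&\le\sum_v\tau_v\min\{1,t/\tau_v\}^2\le\min\{1,4t\}.
\end{align*}
So $\{T_t\}$ is a bounded $C_0$-semigroup on $L^2(X)$, and $\|\chi_ET_t\chi_F\|_{2\to2}\le2\sqrt t$ for disjoint $E,F$. Since $d\le1$, this gives $({\rm OD}_{m/2,m})$.

\smallskip
\noindent\textbf{Locality.} Given $r>0$, choose a finite set $\mathcal J$ such that every open subinterval of $[0,1]$ of length $r$ contains three points $x_l$ with $l\in\mathcal J$. The variables $\xi_l$, $l\in\mathcal J$, have bounded densities. If $d_0(u,v)\ge r$, then either $k_t(u,v)=0$, or three of these densities are convolution factors of $k_t(u,v)$. In both cases $k_t(u,v)\le C_rt^2$. As $\mu(X)\le1$, the semigroup is local.

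\smallskip
\noindent\textbf{Failure of the conclusion.} Suppose that \eqref{fact} held for $d$, or that $m>1$ and \eqref{DG} held. Then $({\rm OD}_{a,m})$ would hold for $d$ with every $a$. Hence $({\rm OD}_{a,\theta m})$ would hold for $d_0$ with every $a$. Since $\theta m<1$, Theorem~\ref{abstract} would give $k_t=0$ for all $t$. This is impossible, because $t\mapsto k_t(u,v)$ is a probability density when $x_j>x_i$. The proof of Proposition~\ref{sharp} is complete. \qed

\end{document}
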